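\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ztop}{Z^{\mathrm{top}}}

\title[Determinantal zeta functions from coordinate points]
{Local topological zeta functions of determinantal varieties from their coordinate points}
\author{Claude}
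\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Doan's formulas for the local topological zeta
functions of all generic symmetric and catalecticant determinantal ideals.
For an ideal generated in degree $r$ in $N$ variables and stable under a
diagonal $\C^*$-action with distinct weights, the zeta function at the origin
is the sum of the zeta functions at the $N$ coordinate points, divided by
$rs+N$. For ideals of minors this is a recurrence in the size of the matrix,
and the formulas are its solutions. No explicit resolution is needed. The
cases of generic and of skew-symmetric matrices take a few more lines each.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The topological zeta function of Denef and Loeser \cite{DL92} is a rational
function assembled from the multiplicities of a resolution and the Euler
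characteristics of its strata. Its version for ideals appears in the work of
Veys and Z\'u\~niga-Galindo \cite{VZ08}. Ideals of minors are among the few
families in arbitrary dimension for which it has been determined. Docampo
\cite{Doc13} treated generic square matrices by integrating over orbits in the
arc space. Rectangular matrices were then treated by Chen--Zuo, and Pfaffians
by Chen--Shi--Xu--Zuo; see the account in \cite[\S1]{Doa26}.

For symmetric and for Hankel matrices, with minors of any size, the answer was
found by Doan \cite{Doa26}. The symmetric determinant was handled independently
by Lyu and Zhang \cite{LZ26}. In the symmetric case the two papers follow the
same plan. They take the Gaube--Schober resolution, compute its numerical data,
describe its strata over the origin as bundles of quadrics over flag varieties,
compute the Euler characteristics of these bundles, and add up the results.

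Our purpose is to prove Doan's formulas without any of these steps. We apply
the fixed-point formula for the Euler characteristic to the whole of an
unspecified equivariant resolution. Only the fibers over the coordinate points
survive, and they compute the local zeta functions at those points
(Proposition~\ref{prop:local}). A coordinate point in the space of symmetric
matrices has rank one or two, and near it the ideal is an ideal of minors of a
smaller symmetric matrix. This gives a three-term recurrence
(Lemma~\ref{lem:rec}), which is solved by a one-line induction.

We begin with the symmetric statement. Let $1\le r\le n$ and $k=n-r+1$, and let
$Z_{n,r}(s)$ be the local topological zeta function at the origin of the ideal
$I_r(X_n)$ of $r\times r$ minors of the generic symmetric $n\times n$ matrix
$X_n$. Put
\[
D_j=(r-j+1)s+\binom{n-j+2}{2},\qquad
R_0=0,\quad R_1=1,\quad R_{j+1}=R_j+\tfrac12D_jR_{j-1}.
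\]

\begin{theorem}[{\cite[Theorem 1.1]{Doa26}}]\label{thm:main}
For all $1\le r\le n$,
\begin{equation}\label{eq:main}
Z_{n,r}(s)=\binom{k+1}{2}\frac{n!}{k!}\cdot
\frac{R_r+\dfrac{D_r}{k+1}R_{r-1}}{D_1\cdots D_r}.
\end{equation}
Moreover, let $F_b$ be the sum of $2^{-q}/(D_{j_0}\cdots D_{j_t})$ over all
paths $1=j_0<\dots<j_t=b$ with steps of length $1$ or $2$, where $q$ counts the
steps of length $2$, and let $F_0=0$. Then
\begin{equation}\label{eq:path}
Z_{n,r}(s)=\binom{k+1}{2}\left(\frac{n!}{k!}F_r+\frac{n!}{(k+1)!}F_{r-1}\right).
\end{equation}
\end{theorem}

Recall that the Strong Monodromy Conjecture for a polynomial $f$ at the origin
asserts that each pole of $\Ztop_{f,0}$ is a root of the local Bernstein--Sato
polynomial of $f$.

\begin{corollary}[\cite{Doa26,LZ26}]\label{cor:main}
With $g_m=(2m-1)!!\big/\bigl((s+1)\prod_{j=1}^m(2s+2j+1)\bigr)$, one has
\[
Z_{2m,2m}=(s+2m+1)\,g_m,\qquad Z_{2m+1,2m+1}=(2m+1)\,g_m .
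\]
In particular, $\det X_n$ satisfies the Strong Monodromy Conjecture at the origin.
\end{corollary}

For the catalecticant statement, let $H_{m,n}=(x_{i+j})_{0\le i<m,\,0\le j<n}$
be the generic Hankel matrix in the variables $x_0,\dots,x_d$, where $d=m+n-2$.

\begin{theorem}[{\cite[Theorem 1.3]{Doa26}}]\label{thm:cat}
Let $1\le r\le\min\{m,n\}$ and $c=m+n-2r+1$. Then
\[
\Ztop_{I_r(H_{m,n}),0}(s)
=c\,\frac{\prod_{q=1}^{r-1}\bigl(q(s+2)+c\bigr)}
{\prod_{q=1}^{r}\bigl(q(s+2)+c-2\bigr)}.
\]
\end{theorem}

\begin{corollary}[\cite{Doa26}]\label{cor:cat}
The zeta function of $\det H_{n,n}$ at the origin has a simple pole at $-2+1/q$
for each $1\le q\le n$, and no other pole. In particular, $\det H_{n,n}$
satisfies the Strong Monodromy Conjecture at the origin.
\end{corollary}

The last two sections recover the formulas for generic and for skew-symmetric
matrices.

The ingredients of our argument are known. Resolving a cone by a line bundle
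over a resolution of its projectivization is standard; see \cite[\S2]{BV26} for
the resulting formula for a homogeneous polynomial, and \cite{RV01,ACLM02} for
earlier work that studies zeta functions through the projectivized cone. The
Schur complement and the torus actions below are used in \cite{Doa26,LZ26},
where the fixed-point formula serves to evaluate the factors of the explicit
strata. The case $r=n$ of Lemma~\ref{lem:rec} appears in \cite[\S3.3]{LZ26},
as a consequence of the sum over the orbits of complete quadrics. The reduction
of Hankel matrices is due to Brogan \cite[Lemma 3.1]{Bro24}, and we reprove it
with the generating function of \cite[\S7.1]{Doa26}. Our contribution is to
localize first, so that the strata never have to be identified.

\section{Topological zeta functions and torus actions}

\subsection{The local topological zeta function}
Let $\fa$ be a nonzero ideal sheaf on a smooth complex variety $X$. Take a
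log-principalization $\pi\colon Y\to X$. This means that $Y$ is smooth, $\pi$
is proper and is an isomorphism over $X\setminus V(\fa)$, and
$\fa\OO_Y=\OO_Y(-\sum_{j\in T}N_jE_j)$, where all $N_j>0$ and the prime divisors
$E_j$ have simple normal crossings. Write $K_{Y/X}=\sum_j(\nu_j-1)E_j$. For
$J\subseteq T$, let $E_J^\circ$ be the set of points lying on $E_j$ exactly for
$j\in J$. Then
\[
\Ztop_{\fa,x}(s)=\sum_{J\subseteq T}\chi\bigl(E_J^\circ\cap\pi^{-1}(x)\bigr)\,w_J,
\qquad w_J=\prod_{j\in J}\frac1{N_js+\nu_j}.
\]
We allow $J=\varnothing$. This changes nothing for $x\in V(\fa)$, and gives
$\Ztop_{\fa,x}=1$ for $x\notin V(\fa)$.

The sum does not depend on $\pi$ \cite{DL92,VZ08}. Hence it depends only on the
isomorphism class of $(X,\fa)$ in a Zariski neighbourhood of $x$. It is also
unchanged when $\fa$ is pulled back to $S\times X$ with $S$ smooth, as one sees
by using $\mathrm{id}_S\times\pi$.

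\subsection{Torus actions}
We use two general facts about algebraic actions of $\C^*$.
\begin{itemize}
\item[(A)] If $\C^*$ acts on $X$ and preserves $\fa$, then the action lifts to
some log-principalization of $\fa$ (\cite[Theorem 1.0.1]{Wlo05}; see also
\cite[Proposition 3.9.1]{Kol07}).
\item[(B)] If $\C^*$ acts on a complex variety $W$, possibly singular,
reducible or noncompact, then $\chi(W)=\chi(W^{\C^*})$ \cite{BB73}.
\end{itemize}

\subsection{The fiber over the origin}
The \emph{coordinate points} of $\A^N$ are the standard basis vectors
$e_1,\dots,e_N$.

\begin{proposition}\label{prop:local}
Let $\fa\subset\C[x_1,\dots,x_N]$ be a nonzero ideal generated by forms of
degree $r\ge1$. Suppose that $\fa$ is preserved by the $\C^*$-action
$x_i\mapsto\lambda^{a_i}x_i$, for some pairwise distinct integers $a_i$. Then
\[
(rs+N)\,\Ztop_{\fa,0}(s)=\sum_{i=1}^N\Ztop_{\fa,e_i}(s).
\]
\end{proposition}

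\begin{proof}
Let $\tilde\fa$ be the ideal sheaf on $\PP^{N-1}$ defined by $\fa$. By (A), it
has an equivariant log-principalization $h\colon Y\to\PP^{N-1}$. Let $E_j$,
$E_J^\circ$ and $w_J$ refer to $h$. Consider the line bundle
\[
L=\{(y,v)\in Y\times\A^N: v\text{ lies on the line }h(y)\}
\]
over $Y$, and the proper map $\pi\colon L\to\A^N$, $(y,v)\mapsto v$. Identify
the $i$-th standard chart $U_i$ of $\PP^{N-1}$ with the hyperplane $\{x_i=1\}$.
Over it, $L$ is $h^{-1}(U_i)\times\A^1$ and $\pi(y,t)=t\,h(y)$, so
\[
\fa\OO_L=t^r\,\tilde\fa\OO_L,\qquad \Jac\pi=\pm t^{N-1}\Jac h .
\]
Over $\{x_i\ne0\}\simeq U_i\times\C^*$, the map $\pi$ is $h\times\mathrm{id}$.
Thus $\pi$ is a log-principalization of $\fa$. Its divisors are the zero
section, with data $(r,N)$, and the preimages of the $E_j$, with data
$(N_j,\nu_j)$. The fiber $\pi^{-1}(0)$ is the zero section, a copy of $Y$. The
fiber $\pi^{-1}(e_i)$ is $h^{-1}([e_i])\times\{1\}$. Therefore
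\begin{equation}\label{eq:two}
(rs+N)\,\Ztop_{\fa,0}=\sum_J\chi(E_J^\circ)\,w_J,\qquad
\Ztop_{\fa,e_i}=\sum_J\chi\bigl(E_J^\circ\cap h^{-1}([e_i])\bigr)\,w_J .
\end{equation}

Being connected, $\C^*$ preserves each $E_j$, and hence each $E_J^\circ$. Since
the $a_i$ are distinct, the fixed points of $\PP^{N-1}$ are the $[e_i]$, and
every fixed point of $Y$ lies over one of them. So $E_J^\circ$ has the same
fixed locus as its invariant subvariety
$\bigsqcup_i E_J^\circ\cap h^{-1}([e_i])$. By (B) the two have the same Euler
characteristic, and \eqref{eq:two} gives the claim.
\end{proof}

\section{Proof of the symmetric results}

Set $Z_{n,r}=1$ whenever $r\le0$.

\begin{lemma}\label{lem:rec}
For $1\le r\le n$,
\begin{equation}\label{eq:rec}
\left(rs+\binom{n+1}2\right)Z_{n,r}=n\,Z_{n-1,r-1}+\binom n2Z_{n-2,r-2}.
\end{equation}
\end{lemma}

\begin{proof}
Scaling the $i$-th row and column of $X_n$ by $\lambda^{2^i}$, for all $i$,
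preserves $I_r(X_n)$ and gives the variables $x_{ij}$, $i\le j$, the distinct
weights $2^i+2^j$. So Proposition~\ref{prop:local} applies. Up to a permutation
of the basis, each coordinate point is $\diag(P_0,0)$ with $P_0$ invertible of
size $a\in\{1,2\}$. There are $n$ points with $P_0=(1)$ and $\binom n2$ points
with $P_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It remains
to see that the zeta function at such a point is $Z_{n-a,r-a}$.

If $r\le a$, the point is outside $V(I_r(X_n))$ and both functions equal $1$.
If $r>a$, write
\[
X_n=\begin{pmatrix}P&Q\\Q^t&C\end{pmatrix},\qquad B=C-Q^tP^{-1}Q,
\]
with $P$ of size $a$. On the open set $\det P\ne0$ we may use $(P,Q,B)$ as
coordinates. Then $B$ is a generic symmetric matrix of size $n-a$, and it
vanishes at our point. Invertible row and column operations turn $X_n$ into
$\diag(\mathrm{Id}_a,B)$, so $I_r(X_n)=I_{r-a}(B)$ on this open set. Dropping
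the smooth factor with coordinates $(P,Q)$ gives $Z_{n-a,r-a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $u_j=Z_{n-j+1,\,r-j+1}/(n-j+1)!$ for $1\le j\le r+1$, and
$\gamma=\binom{k+1}2/k!$. Thus $Z_{n,r}=n!\,u_1$. Lemma~\ref{lem:rec} and the
value $u_{r+1}=1/(k-1)!$ give
\begin{equation}\label{eq:u}
D_ju_j=u_{j+1}+\tfrac12u_{j+2}\quad(1\le j<r),\qquad
D_ru_r=\gamma,\qquad \tfrac12u_{r+1}=\frac{\gamma}{k+1}.
\end{equation}
We claim that
\[
D_1\cdots D_{j-1}\,u_1=R_ju_j+\tfrac12R_{j-1}u_{j+1}\qquad(1\le j\le r).
\]
This is trivial for $j=1$. For $j<r$, multiplying the right side by $D_j$ gives
$(R_j+\frac12D_jR_{j-1})u_{j+1}+\frac12R_ju_{j+2}$, which is the right side for
$j+1$. Now take $j=r$ and multiply by $D_r$:
\[
D_1\cdots D_r\,u_1=\gamma\Bigl(R_r+\frac{D_r}{k+1}R_{r-1}\Bigr).
\]
This is \eqref{eq:main}.

For \eqref{eq:path}, start from $u_1$ and substitute
$u_j=(u_{j+1}+\frac12u_{j+2})/D_j$ for $j<r$ until only $u_r$ and $u_{r+1}$
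remain. The terms in $u_r$ are indexed by the paths from $1$ to $r$. The terms
in $u_{r+1}$ are indexed by the paths from $1$ to $r-1$, followed by a step of
length $2$. Hence
$u_1=F_r\,D_ru_r+\frac12F_{r-1}u_{r+1}=\gamma\bigl(F_r+F_{r-1}/(k+1)\bigr)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Write $z_n=Z_{n,n}$. By \eqref{eq:rec}, $(2s+n+1)z_n=2z_{n-1}+(n-1)z_{n-2}$.
The formulas hold for $m=0$, since $z_0=1$ and $z_1=g_0=1/(s+1)$. Assume them
for $m-1$. Using $(2m-1)g_{m-1}=(2s+2m+1)g_m$, we get in turn
\begin{align*}
z_{2m}&=\frac{(2m-1)g_{m-1}\,\bigl(2+(s+2m-1)\bigr)}{2s+2m+1}=(s+2m+1)g_m,\\
z_{2m+1}&=\frac{2(s+2m+1)+2m(2s+2m+1)}{2s+2m+2}\,g_m=(2m+1)g_m .
\end{align*}
So the poles of $z_n$ lie among $-1$ and the numbers $-(2j+1)/2$ with
$2\le 2j\le n$. All of these are roots of $\prod_{i=1}^n(s+\frac{i+1}2)$, the
classical Bernstein--Sato polynomial of $\det X_n$ at the origin (see
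\cite[Theorem 1.2]{LZ26}).
\end{proof}

\section{The catalecticant case}

\subsection{Reduction to a smaller Hankel matrix}

\begin{lemma}\label{lem:hankel}
Let $r\le\min\{m,n\}$. If $H_{m,n}(x)$ has rank $a<r$, then
\[
\Ztop_{I_r(H_{m,n}),x}=\Ztop_{I_{r-a}(H_{m-a,n-a}),0}.
\]
\end{lemma}

\begin{proof}
We use induction on $a$. If $a=0$, then $x=0$ and there is nothing to prove.

Let $a\ge1$. View $x$ as the linear form $T^i\mapsto x_i$ on polynomials of
degree at most $d$. Then $H_{m,n}(x)$ is the matrix of the pairing
$(f,g)\mapsto x(fg)$, where $\deg f<m$ and $\deg g<n$. Hence the substitution
$T\mapsto T+\tau$ induces a linear automorphism of $\A^{d+1}$ that preserves
ranks and ideals of minors. So does the reversal $x_i\mapsto x_{d-i}$. As
$x\ne0$, we have $x((T+\tau)^d)\ne0$ for some $\tau\in\C$. We may therefore
assume that our point lies in the open set $\{x_0\ne0\}$.

On this set, put $G(u)=\sum_{i=0}^dx_iu^i$ and $P(u)=1/G(u)=\sum_{i\ge0}p_iu^i$.
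Inversion of units modulo $u^{d+1}$ is an involution, so $(p_0,\dots,p_d)$
identifies $\{x_0\neq0\}$ with $\C^*\times\A^d$. The coefficients of $u^iv^j$,
for $i<m$ and $j<n$, in $(uG(u)-vG(v))/(u-v)$ form the matrix $H_{m,n}$.
Multiplication by $P(u)P(v)$ multiplies this block of coefficients on both
sides by invertible triangular matrices, and the product is
\[
\frac{uP(v)-vP(u)}{u-v}=p_0-\sum_{i,j\ge1}p_{i+j}u^iv^j .
\]
So $H_{m,n}$ is equivalent to $\diag(p_0,-H')$, where
$H'=H_{m-1,n-1}(p_2,\dots,p_d)$. Thus $I_r(H_{m,n})=I_{r-1}(H')$ on this set,
and $H'$ has rank $a-1$ at our point. Drop the smooth factor with coordinates
$(p_0,p_1)$ and apply the induction hypothesis.
\end{proof}

\subsection{The product formula and its poles}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
For $1\le q\le r$, let $\zeta_q$ be the zeta function of
$I_q(H_{m-r+q,\,n-r+q})$ at the origin. The action $x_i\mapsto\lambda^ix_i$
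rescales the rows and columns of $H_{m,n}$, so Proposition~\ref{prop:local}
applies, with $N=d+1=c+2r-2$. At the coordinate point $e_\ell$, $0\le\ell\le d$,
the matrix has a single nonzero antidiagonal, so its rank is
$\min\{\ell+1,\,d-\ell+1,\,m,\,n\}$. Each rank $a=1,\dots,r-1$ therefore occurs
exactly twice, and by Lemma~\ref{lem:hankel} contributes $\zeta_{r-a}$ each
time. The other $c$ points have rank at least $r$ and contribute $1$ each.

The same count applies to every $\zeta_q$, because $c$ does not change when
$m,n,r$ are lowered by the same amount. Hence
\[
\bigl(q(s+2)+c-2\bigr)\zeta_q=c+2(\zeta_1+\dots+\zeta_{q-1})\qquad(1\le q\le r).
\]
Thus $\zeta_1=c/(s+c)$, and subtracting consecutive equations gives
\[
\bigl((q+1)(s+2)+c-2\bigr)\zeta_{q+1}=\bigl(q(s+2)+c\bigr)\zeta_q\qquad(1\le q<r).
\]
The formula for $\zeta_r$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
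Here $c=1$. The denominator in Theorem~\ref{thm:cat} has the simple zeros
$-2+1/q$, while the zeros of the numerator are all less than $-2$. By Lin's
formula \cite[Theorem 1.1]{Lin26}, the product $\prod_{q=1}^n(s+2-1/q)$ divides
the Bernstein--Sato polynomial of $\det H_{n,n}$. By homogeneity, the latter
equals the local one at the origin.
\end{proof}

\section{The case of generic matrices}

\begin{theorem}[{Docampo, Chen--Zuo; see \cite[\S8]{Doa26}}]
Let $I_r$ be the ideal of $r\times r$ minors of the generic $m\times n$ matrix,
where $1\le r\le\min\{m,n\}$. Then
\[
\Ztop_{I_r,0}(s)=\prod_{i=0}^{r-1}\frac{(m-i)(n-i)}{(r-i)s+(m-i)(n-i)}.
\]
\end{theorem}

\begin{proof}
Call the left side $M_{m,n,r}$, and set $M_{m,n,0}=1$. Rescaling rows and
columns gives the $x_{ij}$ the distinct weights $ni+j$. All $mn$ coordinate
points have rank one. As in Lemma~\ref{lem:rec}, the Schur complement of the
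nonzero entry shows that each contributes $M_{m-1,n-1,r-1}$. So
Proposition~\ref{prop:local} reads $(rs+mn)M_{m,n,r}=mn\,M_{m-1,n-1,r-1}$.
\end{proof}

\section{The case of skew-symmetric matrices}

\begin{theorem}[{Chen--Shi--Xu--Zuo, in the form of \cite[\S9]{Doa26}}]
Let $I_r$ be the ideal of Pfaffians of size $2r$ of the generic skew-symmetric
$n\times n$ matrix, where $1\le r\le n/2$. Then
\[
\Ztop_{I_r,0}(s)=\prod_{i=0}^{r-1}\frac{\binom{n-2i}2}{(r-i)s+\binom{n-2i}2}.
\]
\end{theorem}

\begin{proof}
Call the left side $A_{n,r}$, and set $A_{n,0}=1$. Use the weights $2^i+2^j$
again. Near a coordinate point, after permuting the basis, the matrix is
$\left(\begin{smallmatrix}P&Q\\-Q^t&C\end{smallmatrix}\right)$ with $P$
invertible of size $2$. It is congruent to $\diag(P,B)$, where
$B=C+Q^tP^{-1}Q$ is generic skew-symmetric and vanishes at the point. The ideal
$I_r$ is generated by the coefficients of the $r$-th exterior power of the
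associated $2$-form. It is therefore invariant under congruence, and near the
point it is the ideal of Pfaffians of size $2r-2$ of $B$ (the unit ideal if
$r=1$). So Proposition~\ref{prop:local} reads
$\bigl(rs+\binom n2\bigr)A_{n,r}=\binom n2A_{n-2,r-1}$.
\end{proof}

\begin{remark}
In each family, the shape of the answer is dictated by the ranks of the
coordinate points, which say by how much $r$ drops in the recurrence.
\[
\begin{array}{c|c|c}
\text{Family}&\text{Ranks of the coordinate points}&\text{Drop in }r\\ \hline
\text{generic}&1&1\\
\text{skew-symmetric}&2&1\\
\text{symmetric}&1,\,2&1,\,2\\
\text{Hankel}&1,\,2,\,3,\dots&1,\,2,\,3,\dots
\end{array}
\]
\end{remark}

\end{document}
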